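\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}

\title[Pointwise bounds for the inelastic Boltzmann equation]{An elementary proof of pointwise upper bounds in the cooling process for the inelastic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise estimates of An, Jang and Lee for the homogeneous Boltzmann equation for hard spheres with restitution coefficient $\alpha\in(0,1]$. For $f_0\in L^1_2\cap L^\infty_s$ with $s>2$, we show that
$f(t,v)\le C\lambda^3(1+\lambda|v|)^{-2}$, where $\lambda=1+(1-\alpha^2)t$ and $C$ is independent of $\alpha$. This one inequality contains both their polynomial and their exponential bounds, and its growth in time is optimal. The proof rests on a lower bound for the mean speed and does not use the entropy. The same argument gives the Maxwellian upper bound without a comparison principle.
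\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A granular gas is a dilute system of particles whose collisions conserve momentum but dissipate kinetic energy. If the gas is uniform in space, its velocity distribution $f(t,v)\ge0$ solves
\begin{equation}\label{BE}
\partial_t f+f\,Lf=Q^+(f,f),\qquad f(0,v)=f_0(v),
\end{equation}
for $t\geq 0$ and $v\in\R^3$. The gain term $Q^+(f,f)$ counts the particles that acquire the velocity $v$ in a collision, and $Lf$ is the rate at which a particle of velocity $v$ collides. With no supply of energy the gas cools down, and $f(t,\cdot)$ concentrates at the origin. A pointwise upper bound must therefore grow in time, while the damping $Lf$ degenerates near $v=0$.

An, Jang and Lee \cite{AJL} obtained such bounds. Here we derive them from three short lemmas. The main observation is that the degeneration of $Lf$ is measured by the mean speed of the gas, and that the mean speed can be bounded from below directly.

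\subsection{Notations}
We write $\|g\|_{p,s}$ for the $L^p(\R^3)$ norm of $(1+|v|^2)^{s/2}g$, and $L^p_s$ for the corresponding space. We abbreviate $g=g(v)$, $g_*=g(v_*)$ and $x_+=\max\{x,0\}$. Double integrals are taken over $(v,v_*)\in\R^6$. The moments of the solution are
\[
m_p(t)=\int_{\R^3}f(t,v)|v|^p\,dv,
\]
so that $m_1$ is the mean speed and $m_2$ is the energy. Constants denoted by $C$ never depend on time or on the restitution coefficient.

\subsection{Known results in the elastic case}
Pointwise estimates go back to Carleman \cite{Car}, who controlled the gain term by the integrals of $f$ over planes and by its Newtonian potential. Arkeryd \cite{Ark} extended this method to hard potentials with cutoff, using the $H$-theorem to bound $Lf$ from below. Bobylev \cite{Bob} proved the propagation of Gaussian moments by estimating all polynomial moments. Gamba, Panferov and Villani \cite{GPV} passed from Gaussian moments to Maxwellian upper bounds by a comparison principle. Alonso, Gamba and Taskovi\'c \cite{AGT} reached weighted $L^\infty$ bounds through the $L^2$ theory.

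\subsection{Known results in the inelastic case}
The Cauchy theory is due to Mischler, Mouhot and Rodriguez Ricard \cite{MMR}. Haff's law, which states that $m_2$ is of order $(1+t)^{-2}$, was proved by Mischler and Mouhot \cite{MM} for data in $L^p$, by estimates in self-similar variables. Alonso and Lods \cite{AL10,AL13} treated variable restitution coefficients. They also gave a proof by higher moments when the inelasticity is weak. For a one-dimensional model, the cooling rate was obtained from moments in \cite{ABCL}.

The work \cite{AJL} adapts the method of Carleman and Arkeryd. There $Lf$ is bounded from below through the growth of the entropy, and the resulting bound decays exponentially in time. The polynomial estimates thus need separate arguments, near and away from $v=0$. The Maxwellian bound of \cite{AJL} uses in addition the Gaussian moment estimate of \cite{MMR}, the comparison principle, and a detailed study of the gain term acting on a Maxwellian.

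\subsection{Preliminaries}
\subsubsection{Inelastic collisions and the collision operator}
Let $0<\alpha\le1$ be the coefficient of normal restitution, and put $\beta=\frac{1+\alpha}2\in(\frac12,1]$ and $u=v-v_*$. A collision with impact direction $n\in\Sp$ produces the velocities
\[
v'=v-\beta(u\cdot n)n,\qquad v_*'=v_*+\beta(u\cdot n)n,
\]
which satisfy
\begin{equation}\label{laws}
v'+v_*'=v+v_*,\qquad |v'|^2+|v_*'|^2=|v|^2+|v_*|^2-\frac{1-\alpha^2}{2}(u\cdot n)^2.
\end{equation}
For hard spheres, $Lf(v)=\pi\int_{\R^3}|u|f_*\,dv_*$, and the gain term is characterized by
\begin{equation}\label{gain}
\int_{\R^3} Q^+(g,g)\phi\,dv=\iint gg_*\int_{\Sp}(u\cdot n)_+\,\phi(v')\,dn
=\pi\iint gg_*|u|\,\langle\phi(v')\rangle
\end{equation}
for measurable $g,\phi\ge0$. The last expression is the usual $\sigma$-representation, in which
\begin{equation}\label{sphere}
v'=z+r\sigma,\qquad z=v-\frac\beta2u,\qquad r=\frac\beta2|u|\ge\frac{|u|}4,
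\end{equation}
and $\langle\cdot\rangle$ is the mean over $\sigma\in\Sp$. By \eqref{laws}, $v_*'$ is also uniformly distributed on a sphere of radius $r$.

\subsubsection{Means over a sphere}
By Archimedes' theorem, $\xi=\sigma\cdot e$ is uniformly distributed on $[-1,1]$ for each unit vector $e$. Hence $v'\cdot e$ and $v_*'\cdot e$ are uniformly distributed on intervals of length $2r$, and for $h\ge0$,
\begin{equation}\label{arch}
|u|\,\langle h(v'\cdot e)\rangle\le2\int_\R h,\qquad |u|\,\langle h(v_*'\cdot e)\rangle\le2\int_\R h.
\end{equation}
Likewise, for $v_1\in\R^3$ and $d=|z-v_1|$,
\begin{equation}\label{newton}
|u|\,\big\langle|v'-v_1|^{-1}\big\rangle=\frac{|u|}2\int_{-1}^1\frac{d\xi}{\sqrt{d^2+r^2+2\,d\,r\,\xi}}=\frac{|u|}{\max\{d,r\}}\le4.
\end{equation}

\subsubsection{Solutions}
As in \cite{AJL}, the datum $f_0\ge0$ is normalized by
\begin{equation}\label{init}
\int_{\R^3} f_0\,dv=1,\qquad\int_{\R^3} f_0\,v\,dv=0,\qquad\int_{\R^3} f_0|v|^2\,dv=1.
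\end{equation}
By the solution we mean the standard one, $0\le f\in C([0,\infty);L^1_2)$. For $\alpha<1$ it is the unique solution with $m_3\in L^1_{\rm loc}([0,\infty))$, see \cite{MMR} and \cite[Section 1.1]{MM}. For $\alpha=1$ it is the unique solution with constant energy \cite{MW}. It conserves mass and momentum, its energy is nonincreasing, and it is absolutely continuous in $t$ for almost every $v$. Testing \eqref{BE} against $|v|^p$ gives
\begin{equation}\label{moment}
\frac{dm_p}{dt}=\frac\pi2\iint ff_*|u|\,\Delta_p,\qquad \Delta_p=\big\langle|v'|^p+|v_*'|^p\big\rangle-|v|^p-|v_*|^p.
\end{equation}
The properties just listed justify \eqref{moment} for $1\le p\le2$ if $\alpha<1$, and for $p\in\{1,2\}$ if $\alpha=1$. We use no other case.

\subsection{Main results}
Throughout the paper, we set
\[
\lambda(t)=1+(1-\alpha^2)t.
\]

\begin{theorem}\label{main}
Let $0<\alpha\le1$. Suppose that $f_0$ satisfies \eqref{init} and belongs to $L^\infty_s$ for some $s>2$. There is a constant $C$, depending only on $s$ and $\|f_0\|_{\infty,s}$, such that
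\begin{equation}\label{sharp}
f(t,v)\le C\,\frac{\lambda(t)^3}{(1+\lambda(t)|v|)^2}
\end{equation}
for every $t>0$ and almost every $v\in\R^3$. In particular,
\begin{align}
f(t,v)&\le C\min\bigg\{\frac{(1+t)^3}{1+|v|},\ \frac{e^{3(\frac1{\alpha^2}-1)t}}{(1+|v|)^2}\bigg\},\label{i}\\
f(t,v)&\le C\min\bigg\{\frac{1+t}{|v|^2},\ \frac{e^{3(\frac1{\alpha^2}-1)t}}{(1+|v|)^2}\bigg\}.\label{ii}
\end{align}
\end{theorem}

The bounds \eqref{i} and \eqref{ii} are parts (i) and (ii) of \cite[Theorem 1.1]{AJL}, with the explicit value $3$ for the constant in the exponent. The next two statements contain Corollary 1.2 and Theorem 1.5 of that paper.

\begin{corollary}\label{cool}
Under the assumptions of Theorem \ref{main}, $m_2(t)\ge C^{-1}\lambda(t)^{-2}$ for all $t\geq0$. Thus the cooling time, the first time at which the energy vanishes, is infinite.
\end{corollary}

\begin{theorem}\label{maxw}
Let $0<\alpha\le1$. Suppose that $f_0$ satisfies \eqref{init} and $f_0(v)\le e^{-a_0|v|^2+c_0}$ almost everywhere, with $a_0>0$. There are $a\in(0,a_0)$ and $b\in\R$, depending only on $a_0$ and $c_0$, such that
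\[
f(t,v)\le\lambda(t)^3e^{-a|v|^2+b}\le\min\Big\{(1+t)^3,\ e^{3(\frac1{\alpha^2}-1)t}\Big\}\,e^{-a|v|^2+b}
\]
for every $t>0$ and almost every $v\in\R^3$.
\end{theorem}

\begin{remark}
The factor $\lambda^3$ cannot be improved. By \eqref{laws}, \eqref{gain} and Jensen's inequality,
\[
\frac{dm_2}{dt}=-\frac\pi8(1-\alpha^2)\iint ff_*|u|^3\le-(1-\alpha^2)\,m_2^{3/2},
\]
so $m_2\le4\lambda^{-2}$. At least three quarters of the mass then lie in $\{|v|\le4/\lambda\}$, which forces $\|f(t)\|_{\infty,0}\ge C^{-1}\lambda(t)^3$.
\end{remark}

\subsection{Outline of the article}
Section \ref{sec2} proves Theorem \ref{main} and Corollary \ref{cool}, using only the preliminaries above. Lemma \ref{speed} bounds the mean speed from below and takes the place of the entropy argument. Lemma \ref{gainlem} collects three bounds on the gain term. These are Carleman's, in the inelastic form found in \cite{MM,AJL}, and we reprove them. Lemma \ref{damp} turns a lower bound on the damping into a pointwise upper bound. It follows the order of steps of \cite{Car,Ark,AJL}, but a single Duhamel inequality now covers all velocities and all rates. In Section \ref{sec3} we apply the same lemma to $e^{a|v|^2}f$ and obtain Theorem \ref{maxw}.

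\section{\texorpdfstring{$L^\infty$}{L-infinity} estimates for inelastic hard spheres}\label{sec2}

We begin with the loss term. Since $f$ has unit mass and zero momentum, Jensen's inequality gives $Lf\ge\pi|v|$, and the triangle inequality gives $Lf\ge\pi(m_1-|v|)$. Adding twice the first bound to the second and using $\pi>3$, we get
\begin{equation}\label{Lf}
Lf(t,v)\ge m_1(t)+|v|.
\end{equation}

\begin{lemma}\label{speed}
If \eqref{init} holds, then for all $t\ge0$,
\[
\frac1{m_1(t)}\le\frac4{m_1(0)}+32\pi(1-\alpha^2)t.
\]
\end{lemma}

\begin{proof}
Let $x=\max\{|v|,|v_*|\}$ and $y=\min\{|v|,|v_*|\}$, so that $|u|\le2x$. Conservation of momentum gives $|v'|+|v_*'|\ge|v+v_*|\ge x-y$. Hence $|u|\Delta_1\ge-4|v||v_*|$, and \eqref{moment} yields
\begin{equation}\label{triangle}
\frac{dm_1}{dt}\ge-2\pi m_1^2,\qquad\text{so that}\qquad\frac1{m_1(t)}\le\frac1{m_1(0)}+2\pi t.
\end{equation}
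This proves the lemma when $\alpha^2\le\frac78$.

Now let $\alpha^2\ge\frac78$ and $1\le p\le2$. By \eqref{sphere}, $|v'|^2=\mu+\rho\xi$ with $\xi$ uniform on $[-1,1]$, where $\mu=|z|^2+r^2$ and $\rho=2r|z|\le\mu$. Since $|u|^2\le2(x^2+y^2)$ and $\beta(2\beta-1)\geq\alpha^2$,
\[
2\mu=(2-\beta)|v|^2+\beta|v_*|^2-\beta(1-\beta)|u|^2\ge\alpha^2(x^2+y^2).
\]
The mean of $(\mu+\rho\xi)^{p/2}$ is an even concave function of $\rho\in[-\mu,\mu]$, so it is smallest at $\rho=\mu$. Therefore
\[
\langle|v'|^p\rangle\ge\frac2{p+2}(2\mu)^{p/2}\ge\frac{2\alpha^2}{p+2}(x^2+y^2)^{p/2},
\]
and by symmetry the same lower bound holds for $\langle|v_*'|^p\rangle$. For $\eta=y/x\le1$, Bernoulli's inequality and the bound $\eta^p\le(2-p)\eta+(p-1)\eta^2$ give
\[
(1+\eta^2)^{p/2}\ge(1+\eta^2)\Big(1-\frac{2-p}2\eta^2\Big)\ge1+(p-1)\eta^2\ge1+\eta^p-(2-p)\eta.
\]
Altogether,
\begin{equation}\label{povzner}
\Delta_p\ge(\kappa-1)(|v|^p+|v_*|^p)-\kappa(2-p)x^{p-1}y,\qquad\kappa=\frac{4\alpha^2}{p+2}.
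\end{equation}
We insert this in \eqref{moment} for two values of $p$, noting that $\iint ff_*|u|x^{p-1}y\le4m_1m_p$.

For $p=4\alpha^2-2\in[\frac32,2]$ we have $\kappa=1$, so $\frac{d}{dt}m_p\ge-8\pi(1-\alpha^2)m_1m_p$. As $m_1\le m_p^{1/p}\le m_2^{1/2}$, it follows that $\frac d{dt}m_p^{-1/p}\le8\pi(1-\alpha^2)$ and
\begin{equation}\label{energy}
m_2(t)^{-1/2}\le m_1(0)^{-1}+8\pi(1-\alpha^2)t.
\end{equation}
For $p=1$ we have $\frac76\le\kappa\le\frac43$. Using $Lf\ge\pi|v|$, we find $\frac d{dt}m_1\ge\frac\pi6(m_2-16m_1^2)$. Thus $m_1$ increases whenever it is below $\frac14m_2^{1/2}$. Since $m_2$ is nonincreasing,
\[
m_1(t)\ge\min\Big\{m_1(0),\ \tfrac14m_2(t)^{1/2}\Big\},
\]
and \eqref{energy} finishes the proof.
\end{proof}

\begin{remark}
The bound \eqref{triangle} alone is enough for all the estimates that are polynomial in $1+t$. The rest of the proof serves only to reach the elastic limit. Inequality \eqref{povzner} is a reversed Povzner inequality. The angular averaging comes from \cite{Bob,BGP}, where it is used for $p>2$, and concave weights appear in the elastic theory in \cite{Lu,MW}. An exponent that balances fast-slow collisions, as our choice $\kappa=1$ does, also occurs in the energy cascades of \cite{BM}.
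\end{remark}

We turn to the gain term. For $g\ge0$, let $A[g]\in[0,\infty]$ be the least constant such that
\[
\int_{\R^3}g(v)h(v\cdot e)\,dv\le A[g]\int_\R h\qquad\text{for all }e\in\Sp\text{ and all Borel }h\ge0.
\]
In other words, $A[g]$ bounds the densities of the one-dimensional marginals of $g$. We also put $N[g](v_1)=\int_{\R^3}g(v)|v-v_1|^{-1}dv$. Splitting this integral at $|v-v_1|=1$ shows that
\begin{equation}\label{Ntriv}
N[g]\le\|g\|_{1,0}+2\pi\|g\|_{\infty,0}.
\end{equation}

\begin{lemma}\label{gainlem}
For $0\le g\in L^1(\R^3)$, we have
\[
A[Q^+(g,g)]\le2\pi\|g\|_{1,0}^2,\qquad N[Q^+(g,g)]\le4\pi\|g\|_{1,0}^2,
\]
and $Q^+(g,g)\le4A[g]\,N[g]$ almost everywhere.
\end{lemma}

\begin{proof}
The first two bounds follow by inserting \eqref{arch} and \eqref{newton} in \eqref{gain}. For the third, observe that for fixed $v$ and $n$ the quantity $(u\cdot n)_+\phi(v')$ depends on $v_*$ only through $v_*\cdot n$. Hence, for every $\phi\ge0$,
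\begin{align*}
\int_{\R^3} Q^+(g,g)\phi\,dv&\le A[g]\int_{\R^3}g(v)\int_{\Sp}\int_0^\infty\rho\,\phi(v-\beta\rho n)\,d\rho\,dn\,dv\\
&=\frac{A[g]}{\beta^2}\int_{\R^3}N[g](v_1)\phi(v_1)\,dv_1,
\end{align*}
where we used the polar coordinates $v_1=v-\beta\rho n$. Finally, $\beta^{-2}\le4$.
\end{proof}

The next lemma is stated for subsolutions, so that it can be used again in Section \ref{sec3}.

\begin{lemma}\label{damp}
Let $0<\ell\le1$, $T>0$ and $s>2$. Let $F\ge0$ be measurable on $[0,T]\times\R^3$ and absolutely continuous in $t$ for almost every $v$, and write $F_0=F(0,\cdot)$. Suppose that
\begin{equation}\label{sub}
\partial_tF+(\ell+|v|)F\le Q^+(F,F),
\end{equation}
and that $\sup_{t\le T}\|F(t)\|_{1,0}$, $\|F_0\|_{1,1}$ and $\|F_0\|_{\infty,s}$ are at most $K$. Then
\[
F(T,v)\le\frac{C(K,s)}{\ell\,(\ell+|v|)^2}\qquad\text{for almost every }v.
\]
\end{lemma}

\begin{proof}
Given $v_1\in\R^3$, add $(|v_1|-|v|)F$ to both sides of \eqref{sub} and integrate in time. For $v$ outside a fixed null set, and for all $v_1$ and $t\le T$, we obtain
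\begin{equation}\label{duhamel}
F(t,v)\le F_0(v)+\int_0^te^{-(\ell+|v_1|)(t-\tau)}\Big[Q^+(F,F)+(|v_1|-|v|)_+F\Big](\tau,v)\,d\tau.
\end{equation}
We combine \eqref{duhamel} with each of the three bounds of Lemma \ref{gainlem} in turn.

First take $v_1=0$ and integrate against $h(v\cdot e)$. Since $s>2$, we have $A[F_0]\le K\int_{\R^2}(1+|w|^2)^{-s/2}dw\le C$, and so
\[
A[F(t)]\le A[F_0]+\frac{2\pi K^2}\ell\le\frac C\ell.
\]

Next keep $v_1$ arbitrary and integrate against $|v-v_1|^{-1}$. Since $(|v_1|-|v|)_+\le|v-v_1|$,
\[
N[F(t)](v_1)\le N[F_0](v_1)+\frac{4\pi K^2+K}{\ell+|v_1|}\le\frac C{\ell+|v_1|}.
\]
In the last step we used $(1+|v_1|)N[F_0](v_1)\le\|F_0\|_{1,0}+N[(1+|v|)F_0](v_1)\le C$, which follows from the triangle inequality and \eqref{Ntriv}.

These two estimates give $Q^+(F,F)\le C\ell^{-1}(\ell+|v|)^{-1}$ almost everywhere on $[0,T]\times\R^3$. Taking $v_1=v$ in \eqref{duhamel}, we conclude that
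\[
F(T,v)\le F_0(v)+\frac C{\ell\,(\ell+|v|)^2}.
\]
This is the claim, because $F_0\le2K(1+|v|)^{-2}$ and $\ell\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cool}]
By the Cauchy--Schwarz inequality and \eqref{Ntriv},
\[
1\le m_1(0)\,N[f_0](0)\le m_1(0)\,(1+2\pi\|f_0\|_{\infty,0}).
\]
Lemma \ref{speed} therefore gives $m_1(t)\ge\delta/\lambda(t)$, where $\delta=(32\pi+8\pi\|f_0\|_{\infty,0})^{-1}$. The corollary follows, since $m_2\ge m_1^2$.

Fix $T>0$. As $\lambda$ is nondecreasing, \eqref{Lf} shows that
\begin{equation}\label{ell}
Lf(t,v)\ge\ell+|v|\quad\text{for }0\le t\le T,\qquad\text{where }\ell=\frac\delta{\lambda(T)}\le1.
\end{equation}
Thus Lemma \ref{damp} applies to $F=f$ and gives \eqref{sharp} at time $T$. Finally, \eqref{i} and \eqref{ii} follow from
\[
\frac{\lambda^3}{(1+\lambda|v|)^2}\le\min\Big\{\frac{\lambda^3}{(1+|v|)^2},\ \frac\lambda{|v|^2}\Big\},\qquad
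\lambda(t)\le\min\Big\{1+t,\ e^{(\frac1{\alpha^2}-1)t}\Big\}.\qedhere
\]
\end{proof}

\section{Maxwellian upper bound for inelastic hard spheres}\label{sec3}

Collisions do not create energy, so $e^{a|v|^2}f$ is a subsolution of \eqref{BE} with the same damping $Lf$. This is a familiar device in the elastic theory, see for instance \cite{AGT}. To apply Lemma \ref{damp}, we only have to bound the mass of this subsolution.

Such Gaussian moment bounds are known \cite{Bob,MMR}. We include a direct proof from \eqref{arch}, which shows that the constants do not depend on $\alpha$. It uses one classical qualitative fact: if all moments of $f_0$ are finite, then each $m_p$ is bounded on bounded time intervals. See \cite{Des,MW} for $\alpha=1$ and \cite[Corollary 3.6]{AL10} for $\alpha<1$.

\begin{lemma}\label{gauss}
Under the assumptions of Theorem \ref{maxw}, there is $a\in(0,\frac{a_0}2]$, depending only on $a_0$ and $c_0$, such that $\int_{\R^3}f(t,v)e^{a|v|^2}dv\le3$ for all $t\ge0$.
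\end{lemma}

\begin{proof}
Put $R=55$. Using $e^x\le1+xe^x$, we choose $0<a\le\min\{\frac{a_0}2,e^{-R^2}\}$ so small that
\[
\int_{\R^3} f_0e^{a|v|^2}dv\le1+a\int_{\R^3}|v|^2e^{-\frac{a_0}2|v|^2+c_0}dv\le2.
\]
For an integer $k\ge72^2$, let
\[
W(v)=\Big(1+\frac{a|v|^2}k\Big)^k,\qquad G(t)=\int_{\R^3} fW\,dv,\qquad J(t)=\int_{\R^3} f|v|W\,dv.
\]
By the fact recalled above and interpolation, $f$ is continuous in time with values in every $L^1_q$. Hence $G$ is of class $C^1$.

Write $\theta=1+\frac ak(|v|^2+|v_*|^2)$ and fix $e\in\Sp$. By \eqref{laws},
\[
W(v')\le\Big(\theta-\frac{a|v_*'|^2}k\Big)^k\le\theta^k\exp\Big(-\frac{a|v_*'|^2}\theta\Big)\le WW_*\exp\Big(-\frac{a(v_*'\cdot e)^2}\theta\Big).
\]
Then \eqref{arch} gives
\[
\pi|u|\langle W(v')\rangle\le2\pi^{3/2}\sqrt{\theta/a}\;WW_*\le12\Big(\frac1{\sqrt a}+\frac{|v|+|v_*|}{\sqrt k}\Big)WW_*.
\]
Together with \eqref{gain} and $Lf\ge3|v|$, this yields
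\[
\frac{dG}{dt}\le\frac{12}{\sqrt a}G^2+\frac{24}{\sqrt k}GJ-3J.
\]

Suppose that $G=3$ at some time. On the ball $|v|\le R/\sqrt a$ we have $W\le1+ae^{R^2}|v|^2\le1+|v|^2$, so this ball contributes at most $2$ to $G$. Therefore $J\ge R/\sqrt a$, and at that time
\[
\frac{dG}{dt}\le\frac{108}{\sqrt a}-2J<0.
\]
Since $G(0)\le2$, the function $G$ never reaches the value $3$. We conclude by letting $k\to\infty$ and using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxw}]
Take $a$ from Lemma \ref{gauss} and set $F=e^{a|v|^2}f$. Since $|v'|^2\le|v|^2+|v_*|^2$, formula \eqref{gain} shows that $e^{a|v|^2}Q^+(f,f)\le Q^+(F,F)$. Fix $T>0$. By \eqref{ell}, $F$ satisfies \eqref{sub} on $[0,T]$ with $\ell=\delta/\lambda(T)$, where $\delta^{-1}\le32\pi+8\pi e^{c_0}$. Moreover, $\|F(t)\|_{1,0}\le3$ and $F_0\le e^{-\frac{a_0}2|v|^2+c_0}$. Lemma \ref{damp} with $s=3$ gives
\[
F(T,v)\le C\ell^{-3}\le e^b\lambda(T)^3
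\]
for almost every $v$, with $b$ depending only on $a_0$ and $c_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCL} R. Alonso, V. Bagland, Y. Cheng, and B. Lods, \emph{One-dimensional dissipative Boltzmann equation: measure solutions, cooling rate, and self-similar profile}, SIAM J. Math. Anal. \textbf{50} (2018), 1278--1321.

\bibitem{AGT} R. Alonso, I. M. Gamba, and M. Taskovi\'c, \emph{Exponentially-tailed regularity and time asymptotic for the homogeneous Boltzmann equation}, arXiv:1711.06596.

\bibitem{AL10} R. Alonso and B. Lods, \emph{Free cooling and high-energy tails of granular gases with variable restitution coefficient}, SIAM J. Math. Anal. \textbf{42} (2010), 2499--2538.

\bibitem{AL13} R. Alonso and B. Lods, \emph{Two proofs of Haff's law for dissipative gases: the use of entropy and the weakly inelastic regime}, arXiv:1104.4877.

\bibitem{AJL} G. An, J. W. Jang, and D. Lee, \emph{Quantitative pointwise estimates of the cooling process for inelastic Boltzmann equation}, arXiv:2406.15077.

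\bibitem{Ark} L. Arkeryd, \emph{$L^\infty$ estimates for the space-homogeneous Boltzmann equation}, J. Stat. Phys. \textbf{31} (1983), 347--361.

\bibitem{BM} E. Ben-Naim and J. Machta, \emph{Stationary states and energy cascades in inelastic gases}, Phys. Rev. Lett. \textbf{94} (2005), 138001.

\bibitem{Bob} A. V. Bobylev, \emph{Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems}, J. Stat. Phys. \textbf{88} (1997), 1183--1214.

\bibitem{BGP} A. V. Bobylev, I. M. Gamba, and V. A. Panferov, \emph{Moment inequalities and high-energy tails for Boltzmann equations with inelastic interactions}, J. Stat. Phys. \textbf{116} (2004), 1651--1682.

\bibitem{Car} T. Carleman, \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksell, Uppsala, 1957.

\bibitem{Des} L. Desvillettes, \emph{Some applications of the method of moments for the homogeneous Boltzmann and Kac equations}, Arch. Ration. Mech. Anal. \textbf{123} (1993), 387--404.

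\bibitem{GPV} I. M. Gamba, V. Panferov, and C. Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 253--282.

\bibitem{Lu} X. Lu, \emph{Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation}, J. Stat. Phys. \textbf{96} (1999), 765--796.

\bibitem{MM} S. Mischler and C. Mouhot, \emph{Cooling process for inelastic Boltzmann equations for hard spheres, Part II: Self-similar solutions and tail behavior}, J. Stat. Phys. \textbf{124} (2006), 703--746.

\bibitem{MMR} S. Mischler, C. Mouhot, and M. Rodriguez Ricard, \emph{Cooling process for inelastic Boltzmann equations for hard spheres, Part I: The Cauchy problem}, J. Stat. Phys. \textbf{124} (2006), 655--702.

\bibitem{MW} S. Mischler and B. Wennberg, \emph{On the spatially homogeneous Boltzmann equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{16} (1999), 467--501.

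\end{thebibliography}
\end{document}
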